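\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\title[Optimal entropy production for the Kac model]{The Optimal Entropy Production Constant for the $d$ Dimensional Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entropy-entropy production ratio $\Gamma_N$ of Kac's $N$ particle model with energy and momentum conserving collisions in dimension $d\geq2$. Einav showed that $\Gamma_N\leq C_\eta N^{-\eta}$ for every $\eta<1$, and asked whether Villani's one dimensional lower bound extends to this model. We prove that $\Gamma_N$ is of order $1/N$, and that
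\[\Gamma_N=\frac{2(d-1)}{d(N-1)-1}\]
for all sufficiently large $N$. For every $N\geq2$ this number is an upper bound for $\Gamma_N$, and it is the optimal ratio in the limit of large entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A basic question about the spatially homogeneous Boltzmann equation is how fast its solutions approach equilibrium. In 1956 Kac \cite{Kac} proposed to study it through a linear model of $N$ randomly colliding particles, whose mean field limit is an equation of Boltzmann type. His particles have one dimensional velocities, and only their energy is conserved.

Kac conjectured that the spectral gap of his model stays away from zero as $N$ grows. Janvresse \cite{Jan} proved this, and the gap was computed by Carlen, Carvalho and Loss \cite{CCL} and by Maslen \cite{Maslen}. However, the $L^2$ norm of a chaotic state can be exponentially large in $N$. Attention therefore moved to the entropy, and to the smallest ratio between its production and its value. The many particle Cercignani conjecture asked for a lower bound on this ratio that is uniform in $N$.

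For Kac's original model Villani \cite{Villani} obtained the lower bound $2/(N-1)$ and conjectured that its order is correct. Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCRLV} showed that the ratio tends to zero, and Einav \cite{Einav1} showed that it is $O(N^{-\eta})$ for every $\eta<1$. Recently Gao, Wang and Xia \cite{GWX} proved that it equals $2/(N-1)$.

Our subject is the physical version of the model, which goes back to McKean \cite{McKean}. Its velocities lie in $\mathbb R^d$, $d\geq2$, and momentum is conserved as well.

\begin{definition}
The Boltzmann sphere is
\[\mathcal S_N=\Big\{v\in(\mathbb R^d)^N\ \Big|\ \sum_{i=1}^N|v_i|^2=N,\ \sum_{i=1}^Nv_i=0\Big\},\]
and $\sigma$ is its uniform probability measure.
\end{definition}

For $\omega\in\mathbb S^{d-1}$, let $v^{ij,\omega}$ be obtained from $v$ by replacing $v_i,v_j$ with $\frac{v_i+v_j}2\pm\frac{|v_i-v_j|}2\omega$. Writing $d\omega$ for the uniform probability measure, the master equation is
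\[\frac{\partial F}{\partial t}=-N(I-Q)F,\qquad Q=\binom N2^{-1}\sum_{i<j}P_{ij},\qquad P_{ij}F(v)=\int F(v^{ij,\omega})\,d\omega.\]

\begin{definition}
The entropy of a probability density $F$ on $(\mathcal S_N,\sigma)$ is $H(F)=\int F\log F\,d\sigma$. Its production is $D(F)=\langle\log F,N(I-Q)F\rangle=\frac2{N-1}\cD(F)$, where
\begin{equation}\label{eq:D}
\cD(F)=\frac12\sum_{i<j}\iint\big(F(v)-F(v^{ij,\omega})\big)\log\frac{F(v)}{F(v^{ij,\omega})}\,d\omega\,d\sigma\in[0,\infty].
\end{equation}
We set $\Gamma_N=\inf D(F)/H(F)$, the infimum being over symmetric probability densities with $0<H(F)<\infty$.
\end{definition}

The spectral gap of this model was found, for $d=3$, by Carlen, Geronimo and Loss \cite{CGL}. As for the entropy, the main theorem of \cite{Einav2} is that $\Gamma_N\leq C_\eta N^{-\eta}$ for every $\eta<1$. That paper asks whether Villani's lower bound can be extended to $d$ dimensions. The problem is still listed as open in \cite{Ferreira}, and we know of no earlier lower bound. Our main theorem is the following.

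\begin{theorem}\label{thm:main}
For every $d\geq2$ there exist $c_d>0$ and $N_0(d)$ such that
\begin{equation}\label{eq:main1}
\frac{c_d}N\leq\Gamma_N\leq\frac{2(d-1)}{d(N-1)-1}\qquad\text{for all }N\geq2,
\end{equation}
and
\begin{equation}\label{eq:main2}
\Gamma_N=\frac{2(d-1)}{d(N-1)-1}\qquad\text{for all }N\geq N_0(d).
\end{equation}
\end{theorem}

We do not prove (\ref{eq:main2}) for $3\leq N<N_0(d)$. Far from equilibrium, though, no restriction on $N$ is needed.

\begin{theorem}\label{thm:large}
For all $d\geq2$ and $N\geq2$,
\[\lim_{h\to\infty}\ \inf_{h\leq H(F)<\infty}\frac{D(F)}{H(F)}=\frac{2(d-1)}{d(N-1)-1}.\]
\end{theorem}

Both theorems hold with or without the symmetry requirement on $F$.

The constant comes from a count of dimensions. As in \cite{GWX}, we fix $N$ and concentrate $F$ where one particle has as much energy as possible. The other velocities then coincide. The entropy registers all $d(N-1)-1$ dimensions of $\mathcal S_N$. Only $N-1$ collisions have any effect; each has rate $2/(N-1)$ and explores $d-1$ dimensions.

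Most of the work lies in the lower bound. Villani's heat flow argument uses the fact that the directions of the collisions span every tangent space of the sphere. Here this fails when the velocities are collinear. We work instead with the sum of the conditional entropies of all pairs of particles (see \cite{CS} for inequalities of this kind on Kac's sphere). We bound this sum from below with the sharp constant, up to an additive error $o(N)$, and then remove the error by means of the spectral gap.

The paper is organized as follows. Section \ref{sec:prelim} collects facts about the Boltzmann sphere and conditional entropies. Section \ref{sec:pairs} proves the estimate with an additive error, and Section \ref{sec:main} proves the two theorems. Section \ref{sec:final} contains closing remarks, and the Appendix contains the proofs of three auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}
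We write $[N]=\{1,\dots,N\}$ and
\[n=d(N-1),\qquad \kappa_N=\frac{(d-1)(N-1)}{n-1}.\]
The sequence $\kappa_N$ decreases and lies in $[\frac12,1]$. The constant in our theorems is $\frac2{N-1}\kappa_N$. Constants $C,c>0$ depend only on $d$, and any further dependence is shown by subscripts. Unless stated otherwise, a \emph{density} is a bounded probability density, not necessarily symmetric. We write $\E$ for expectation under $F\,d\sigma$, $\Var$ for variance under $\sigma$, and $\avg$ for an average over indices.

\subsection{The Boltzmann Sphere}
The set $\mathcal S_N$ is a sphere of dimension $n-1$. For $A\subset[N]$ with $|A|=k\geq2$, let $\bar v_A$ be the mean of $(v_i)_{i\in A}$ and put
\[R_A^2=\sum_{i\in A}|v_i-\bar v_A|^2=\frac1k\sum_{\{i,j\}\subset A}|v_i-v_j|^2,\qquad
w_A=\big|\mathbb S^{d(k-1)-1}\big|\,k^{-d/2}R_A^{d(k-1)-2}.\]
Note that $R_A$ increases with $A$. The Fubini formula \cite[Theorem 2.1]{Einav2} states that, under $\sigma$,
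\begin{equation}\label{eq:fubini}
v_{A^c}=(v_i)_{i\notin A}\quad\text{has Lebesgue density}\quad w_A/w_{[N]}
\end{equation}
on its range, and that given $v_{A^c}$ the vector $v_A$ is uniform on a translated and dilated copy of $\mathcal S_k$. Here $R_A$ is a function of $v_{A^c}$, by the conservation laws.

We will use two elementary estimates. If $X$ is uniform on a sphere of diameter $a$ in $\mathbb R^d$, then for all $y\in\mathbb R^d$ and $r>0$
\begin{equation}\label{eq:cap}
\mathbb P(|X-y|\leq r)\leq C(r/a)^{d-1}.
\end{equation}
In particular the mean of $|X-y|^{-p}$ is at most $C_pa^{-p}$ for $0<p<d-1$. Also, for $t\in\mathbb R$ and a unit vector $e$,
\begin{equation}\label{eq:slab}
\int|t-e\cdot\omega|^{-1/4}d\omega\leq C.
\end{equation}

\subsection{Conditional Entropies}
Let $P_A$ be the conditional expectation given $v_{A^c}$ under $\sigma$. For $A=\{i,j\}$ it is the operator $P_{ij}$.

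\begin{definition}
For a density $F$ and $|A|\geq2$ we set
\[H_A(F)=\int F\log\frac F{P_AF}\,d\sigma=H(F)-H(P_AF),\qquad \cE(F)=\sum_{i<j}H_{ij}(F).\]
We often omit $F$, and we write $\bar H_k=\avg_{|A|=k}H_A$.
\end{definition}

The quantity $H_A$ is nonnegative and increases with $A$, and $H_{[N]}=H$. It is the mean entropy of the conditional law of $v_A$ given $v_{A^c}$. Hence a linear inequality between entropies and expectations on $\mathcal S_k$ can be applied to this conditional law and then averaged. We call this applying the inequality \emph{to the block $A$}. For example, the Gibbs variational principle gives
\begin{equation}\label{eq:gibbs}
\E\log q\leq H_A+\E\log P_Aq\qquad\text{for }q>0.
\end{equation}

\begin{lemma}\label{lem:split}
Let $(\chi_a)$ be a finite measurable partition of unity, and write $\chi_aF=p_aF_a$ with $F_a$ densities. Let $(\pi_a)$ be a partition of unity that depends only on $v_{A^c}$. Then
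\[0\leq\sum_ap_aH_A(F_a)-H_A(F)\leq\E\sum_a\chi_a\log\frac{\chi_a}{\pi_a}.\]
In particular the difference is at most $-\sum_ap_a\log p_a$.
\end{lemma}

\begin{proof}
The difference equals $\E\sum\chi_a\log(\chi_a/\bar\chi_a)\geq0$, where $\bar\chi_a=P_A(\chi_aF)/P_AF$. Moreover $\E\sum\chi_a\log(\bar\chi_a/\pi_a)=\E\sum\bar\chi_a\log(\bar\chi_a/\pi_a)\geq0$. For the last statement take $\pi_a=p_a$.
\end{proof}

Thus, to prove a linear inequality up to an additive constant, we may assume that $F$ is supported in one cell of a fixed finite partition. We call this reduction \emph{splitting}.

The next lemma is a form of Han's inequality \cite{Han}.

\begin{lemma}\label{lem:han}
Let $u(A)=H_A-\E\log w_A$. If $|A\cap A'|\geq2$ then
\[u(A\cup A')+u(A\cap A')\leq u(A)+u(A').\]
Consequently $u_k=\avg_{|A|=k}u(A)$ is concave in $k\in\{2,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $h(S)$ be the differential entropy of $v_S$ under $F\,d\sigma$, with $h(\emptyset)=0$. By (\ref{eq:fubini}), $u(A)=H-\log w_{[N]}+h(A^c)$, and differential entropy is submodular. Averaging over $|A|=|A'|=k$ with $|A\cap A'|=k-1$ gives $u_{k+1}+u_{k-1}\leq2u_k$.
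\end{proof}

\subsection{The Spectral Gap}
Let $\lambda_N$ be the best constant in the inequality $\sum_{i<j}\|g-P_{ij}g\|_2^2\geq\lambda_N\Var g$, $g\in L^2(\sigma)$.

\begin{lemma}\label{lem:gap}
$\lambda_N\geq cN$ for all $N\geq2$.
\end{lemma}

For $d=3$ this is due to \cite{CCL}. A proof for every $d$ is given in the Appendix. From (\ref{eq:D}),
\begin{equation}\label{eq:DE}
\cD(F)=\cE(F)+\sum_{i<j}\int P_{ij}F\log\frac{P_{ij}F}F\,d\sigma.
\end{equation}
Both relative entropies between $F$ and $P_{ij}F$ are at least $\|\sqrt F-\sqrt{P_{ij}F}\|_2^2$, which is at least $\|\sqrt F-P_{ij}\sqrt F\|_2^2$. Therefore
\begin{equation}\label{eq:hell}
\cE(F)\geq\lambda_N\Var\sqrt F,\qquad \cD(F)\geq\cE(F)+\lambda_N\Var\sqrt F.
\end{equation}

\section{The Pair Entropies and their Estimation}\label{sec:pairs}
This section is devoted to the following theorem. A reader who is willing to assume it can go directly to Section \ref{sec:main}.

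\begin{theorem}\label{thm:defect}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] There exists $N_\eps$ such that $\cE(F)\geq\kappa_NH(F)-\eps N$ for all $N\geq N_\eps$ and all densities $F$.
\item[(ii)] $\cE(F)\geq(\kappa_N-\eps)H(F)-C_{N,\eps}$ for all $N\geq2$ and all densities $F$.
\end{enumerate}
\end{theorem}

We first study three particles. We then treat two regions of $\mathcal S_N$, described in terms of the share of the energy carried by fast particles,
\[e_K(v)=\frac1N\sum_{i=1}^N|v_i|^2\mathbf 1_{|v_i|>K},\]
and finally we put the regions together.

\subsection{Three particles}
Let $N=3$ and $x_i=v_i/\sqrt2$. For $\{i,j,k\}=\{1,2,3\}$ put
\[\rho_k=\sqrt{1-|x_k|^2}=\frac{|x_i-x_j|}{\sqrt3}=\frac{R_{ij}}{R_{123}}.\]
Under $\sigma$ the variable $x_k$ has density $c\rho_k^{d-2}$ on the unit ball, and $x_i,x_j=-\frac12x_k\pm\frac{\sqrt3}2\rho_k\omega$ with $\omega$ uniform. We will prove the following.

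\begin{theorem}\label{thm:three}
Every density on $\mathcal S_3$ satisfies
\begin{gather}
H\leq H_{12}+H_{13}+\E\log(1/\rho_1)+C(H_{23}+1),\label{eq:three1}\\
H+\E\log(1/\rho_1)\leq C(\cE+1).\label{eq:three2}
\end{gather}
If $F$ is supported in $\{\rho_1\leq\min(\rho_2,\rho_3)\}$, then for every $\eps>0$
\begin{equation}\label{eq:three3}
H\leq H_{23}+\Big(\frac{2d-1}{2d-2}+\eps\Big)(H_{12}+H_{13})+C_\eps.
\end{equation}
\end{theorem}

All three estimates come from one change of variables.

\begin{lemma}\label{lem:jac}
Let $\{i,j,k\}=\{1,2,3\}$. Let $x,x'$ be two configurations with law $F\,d\sigma$, such that $x_k=x_k'$, that are conditionally independent given $x_k$. Put
\[r=\frac{|(x_k-x_j)\wedge(x_k-x_i')|}{2|x_i-x_j'|}.\]
Then
\[H\leq\cE+\E\log\frac{r^{d-3}}{|x_i-x_j'|\,(\rho_1\rho_2\rho_3)^{d-2}}+C.\]
\end{lemma}

\begin{proof}
Write
\[y=x_k,\qquad \xi=x_i=-\tfrac12y+\tfrac{\sqrt3}2\rho_k\omega,\qquad \zeta=x_j'=-\tfrac12y-\tfrac{\sqrt3}2\rho_k\omega'.\]
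The function $\psi(\xi,y)=|\xi+\frac12y|^2-\frac34(1-|y|^2)=|\xi|^2+|y|^2+\xi\cdot y-\frac34$ is symmetric. In polar coordinates,
\[\rho_k^{2d-4}\,dy\,d\omega\,d\omega'=C\,\delta_0(\psi(\xi,y))\,\delta_0(\psi(\zeta,y))\,d\xi\,d\zeta\,dy.\]
For fixed $\xi,\zeta$, the point $y$ lies on the intersection of two spheres centered at $-\xi/2$ and $-\zeta/2$. The radius of this intersection is the distance from $y$ to the line through the centers. That distance is $r$, because $y+\frac12\xi=\frac12(x_k-x_j)$ and $y+\frac12\zeta=\frac12(x_k-x_i')$. The difference $\psi(\xi,y)-\psi(\zeta,y)$ is affine in $y$ with gradient $\xi-\zeta$. So, when the spheres meet,
\[\int\delta_0(\psi(\xi,y))\,\delta_0(\psi(\zeta,y))\,dy=\frac1{|\xi-\zeta|}\int_{\mathbb R^{d-1}}\delta_0(|z|^2-r^2)\,dz=\frac{Cr^{d-3}}{|\xi-\zeta|}.\]
If $g_l$ denotes the Lebesgue density of $x_l$ under $F\,d\sigma$, we obtain
\[\int g_i(\xi)g_j(\zeta)\,|\xi-\zeta|\,r^{3-d}\rho_k^{2d-4}\,dy\,d\omega\,d\omega'\leq C.\]
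The law of $(y,\omega,\omega')$ has a density $g_k(y)f_y(\omega)f_y(\omega')$, where $\E\log f_y(\omega)=H_{ij}$. By Jensen's inequality,
\[\E\log\frac{g_i(\xi)g_j(\zeta)}{g_k(y)}-2H_{ij}+\E\log\big(|\xi-\zeta|\,r^{3-d}\rho_k^{2d-4}\big)\leq C.\]
To finish, substitute $\E\log g_k(x_k)=H-H_{ij}+(d-2)\E\log\rho_k+\log c$ and the corresponding identities for $g_i$ and $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Call $F$ \emph{local} if it is supported in a subset of $\{\rho_1\leq\min(\rho_2,\rho_3)\}$ of diameter at most $\frac14$ in the $x$ variables. Since $\sum_{i<j}|x_i-x_j|^2=\frac92$, the two longer sides of the triangle $x$ then satisfy $|x_1-x_2|,|x_1-x_3|\geq\frac12$. The same holds for $x'$, and $|x_1-x_3'|\geq\frac14$. Lemma \ref{lem:jac} with $(i,j,k)=(1,3,2)$ gives
\begin{equation}\label{eq:local}
H\leq\cE+\E\log\big(s^{d-3}\rho_1^{2-d}\big)+C\qquad\text{for local }F,
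\end{equation}
where $s\leq\sqrt3\rho_1$ is the distance from $x_3$ to the line through $x_2=x_2'$ and $x_1'$.

\emph{Proof of (\ref{eq:three1}).} We claim that every density satisfies
\begin{equation}\label{eq:global}
H\leq\cE+\E\log\frac1{\rho_1\rho_2\rho_3}+C(H_{23}+1).
\end{equation}
If $d\geq3$ then $s^{d-3}\rho_1^{2-d}\leq C/\rho_1$, and the claim follows from (\ref{eq:local}) by splitting and relabeling. If $d=2$ we use Lemma \ref{lem:jac} with $(i,j,k)=(2,3,1)$. In that case $r|x_2-x_3'|=\frac34\rho_1\rho_2|t-e\cdot\omega'|$, where the number $t$ and the unit vector $e$ depend only on $x$. Given $x$, the law of $\omega'$ has mean entropy $H_{23}$. By (\ref{eq:slab}) and the Gibbs principle, $-\E\log|t-e\cdot\omega'|\leq4H_{23}+C$. This proves (\ref{eq:global}).

Next, $\sqrt3\rho_2=|\frac32x_1+\frac{\sqrt3}2\rho_1\omega|$. This is at least $\frac12$ when $\rho_1\leq\frac12$, and otherwise (\ref{eq:slab}) applies to one of its components. Hence $P_{23}\rho_2^{-1/4}\leq C$, and (\ref{eq:gibbs}) gives $\E\log(1/\rho_2)\leq4H_{23}+C$. The same is true of $\rho_3$, so (\ref{eq:three1}) follows.

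\emph{Proof of (\ref{eq:three2}).} Since $\int\rho_1^{-3/2}d\sigma<\infty$, we have $\E\log(1/\rho_1)\leq\frac23H+C$. Combine this with (\ref{eq:three1}).

\emph{Proof of (\ref{eq:three3}).} By splitting we may take $F$ local. We claim that for $0<p<d-1$ the expectation in (\ref{eq:local}) is at most $H_{13}/p+C_p$.

If $d\geq3$, this follows from (\ref{eq:gibbs}), since $P_{13}\rho_1^{-p}\leq C_p$ on the support of $F$ by (\ref{eq:cap}). If $d=2$, condition on $x'$. The point $x_3$ lies on the circle with diameter $[x_1',x_3']$, and its law has mean entropy $H_{13}$. The angle of the triangle $x'$ at $x_1'$ faces the shortest side, so it is at most $\pi/3$. The line through $x_1'$ and $x_2'$ therefore cuts the circle at an angle of at least $\pi/6$. Thus the average of $s^{-p}$ over the circle is at most $C_p$, and the Gibbs principle gives the claim.

We have shown that $H\leq\cE+H_{13}/p+C_p$. Average this with the same inequality for $H_{12}$, and take $p$ close to $d-1$.
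\end{proof}

We will also need a rough consequence for blocks of any fixed size. It is proved in the Appendix.

\begin{lemma}\label{lem:block}
For every $k\geq2$ and $\eps>0$, all densities on $\mathcal S_k$ satisfy $H\leq C_{k,\eps}\,\cE+\eps$.
\end{lemma}

\subsection{A fast particle: $|v_1|>K_0$}
This region produces the constant $\kappa_N$.

\begin{theorem}\label{thm:fast}
There exist $K_0\geq4$ and $N_1$, depending only on $d$, such that for $N\geq N_1$ every density supported in $\{|v_1|>K_0\}$ satisfies
\[\cE\geq\kappa_NH+4N.\]
\end{theorem}

\begin{proof}
Let $N\geq6$. Below, $B=\{k,l\}$ runs over the pairs in $\{2,\dots,N\}$, and $j$ runs over $\{2,\dots,N\}\setminus B$. Set
\begin{gather*}
a=\avg H_{1j},\qquad b=\avg H_B,\\
L=\avg\E\log\frac1{R_B},\qquad M=\avg\E\log R_{B\cup1},\qquad \Delta=\avg\E\log\frac{R_{B\cup j}}{R_B}.
\end{gather*}
Then $\cE=(N-1)a+\binom{N-1}2b$. Applying (\ref{eq:three2}) to the blocks $B\cup j$ and (\ref{eq:three1}) to the blocks $B\cup1$, we get
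\begin{equation}\label{eq:f0}
\avg H_{B\cup j}+\Delta\leq C(b+1),\qquad \avg H_{B\cup1}\leq2a+L+M+C(b+1).
\end{equation}

\emph{Step 1: an upper bound for $H$.} Adding the indices $j$ one at a time, Lemma \ref{lem:han} gives
\[u([N])\leq u(B\cup1)+\sum_j\big(u(B\cup j)-u(B)\big).\]
By Stirling's formula $|u([N])-H|\leq CN$. Up to constant factors, $w_A$ is $R_A^{d-2}$ for a pair and $R_A^{2d-2}$ for a triple. As $R_{B\cup j}\geq R_B$, each of the $N-3$ summands is at most $H_{B\cup j}+d\,\E\log(1/R_B)+C$. Averaging over $B$ and using (\ref{eq:f0}),
\begin{equation}\label{eq:f1}
H\leq2a+(n-2d+1)L-(2d-3)M+CN(b+1).
\end{equation}

\emph{Step 2: a lower bound for $a$.} Let $q=R_BR_{B\cup1}^{d-1}/R_{B\cup j}^d$. We have $R_{B\cup1}\leq C(R_{B\cup j}+|v_1-v_j|)$ and $R_{B\cup j}\geq c(R_B+|v_j-v_k|)$. Hence
\[q\leq C+\frac{C|v_1-v_j|^{d-1}R_B}{(R_B+|v_j-v_k|)^d}.\]
Under $P_{1j}$ the velocity $v_j$ is uniform on a sphere of diameter $|v_1-v_j|$, while this diameter, $v_k$ and $R_B$ stay fixed. Summing (\ref{eq:cap}) over the radii $2^mR_B$, $m\geq0$, gives $P_{1j}q\leq C$. By (\ref{eq:gibbs}),
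\begin{equation}\label{eq:f2}
a\geq(d-1)(L+M)-d\Delta-C.
\end{equation}

\emph{Step 3: a lower bound for $M$.} At most $N/4$ particles have speed above $2$. So for each $B$ at least half of the indices $j$ have $|v_j|\leq2$. For those $j$, on the support of $F$,
\[\frac{K_0}2\leq|v_1-v_j|\leq\sqrt2\,(R_{B\cup1}+R_{B\cup j})\leq2\sqrt2\,R_{B\cup1}\frac{R_{B\cup j}}{R_B}.\]
Since $\log(R_{B\cup j}/R_B)\geq0$ for all $j$, it follows that $M\geq\log K_0-2\Delta-C$.

We now eliminate $L$ from (\ref{eq:f1}) by means of (\ref{eq:f2}), and use $\Delta\leq C(b+1)$ and Step 3:
\[H\leq\frac{n-1}{d-1}a-(n-2)M+CN(b+1)\leq\frac{n-1}{d-1}a-(n-2)\log K_0+CN(b+1).\]
As $\kappa_N(n-2)\geq N/2$, we arrive at
\[\kappa_NH\leq(N-1)a+CNb+N\big(C-\tfrac12\log K_0\big),\]
with $C$ independent of $K_0$. Choose $K_0$ with $\frac12\log K_0\geq C+4$, and $N_1$ such that $\binom{N-1}2\geq CN$ for $N\geq N_1$.
\end{proof}

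\subsection{Little energy in fast particles: $e_K\leq\eps$}

\begin{theorem}\label{thm:slow}
Let $0<\eps\leq\frac1{16}$ and $K\geq1$. For $N$ large enough, depending on $d$, $\eps$ and $K$, every density supported in $\{e_K\leq\eps\}$ satisfies
\[H\leq\frac{C_{\eps,K}}N\,\cE+C\eps N.\]
\end{theorem}

For $|A|=k$ let $T_A=R_A^2/(k-1)$, and put $t_k=\avg_{|A|=k}\E\log(1/T_A)$. Note that $T_A$ is the average of $T_B=R_B^2$ over the pairs $B\subset A$. The proof rests on two lemmas.

\begin{lemma}\label{lem:s1}
For every density and $4\leq k\leq N$,
\[H\leq N\bar H_k+dN(t_k)_++CN\frac{\log k}k.\]
\end{lemma}

\begin{proof}
Let $z=\frac d2\log\frac{2\pi e}d$. By Stirling's formula,
\[u_k=\bar H_k+\frac{d(k-1)-2}2\,t_k-zk+O(\log k),\qquad 2\leq k\leq N.\]
Since $T_{[N]}=N/(N-1)$, this gives $u_N=H-zN+O(\log N)$. By Jensen's inequality $t_2\geq t_N\geq-1$, so $u_2\geq-C$. By Lemma \ref{lem:han},
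\[u_N\leq\frac{N-2}{k-2}u_k-\frac{N-k}{k-2}u_2.\]
The lemma follows, because $N-\frac{N-2}{k-2}k=O(N/k)$ and $\log N\leq N\frac{\log k}k$.
\end{proof}

\begin{lemma}\label{lem:s2}
Under the assumptions of Theorem \ref{thm:slow}, for all $s\geq2$ and $4\leq k\leq N$,
\[t_k\leq4\eps+\frac{2sK^4}{\eps^2k}+CK^2\big(\bar H_3+e^{-s/2}\big).\]
\end{lemma}

\begin{proof}
Fix $v$ with $e_K(v)\leq\eps$, and let $\tilde v_i$ be the projection of $v_i$ onto the ball of radius $K$ about the origin. The projection does not increase distances, and
\[\frac1N\sum_i|\tilde v_i|^2\geq1-\eps,\qquad\Big|\frac1N\sum_i\tilde v_i\Big|\leq\eps.\]
By Chebyshev's inequality, all but a fraction $2K^4/(\eps^2k)$ of the sets $A$ of size $k$ satisfy $\frac1k\sum_A|\tilde v_i|^2\geq1-2\eps$ and $|\frac1k\sum_A\tilde v_i|\leq2\eps$. For these sets $T_A\geq1-3\eps\geq e^{-4\eps}$. Since $T\mapsto(\log(1/T)-s)_+$ is convex,
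\[\avg_{|A|=k}\log\frac1{T_A}\leq4\eps+\frac{2sK^4}{\eps^2k}+\avg_{|B|=2}\big(\log R_B^{-2}-s\big)_+.\]

Let $B$ be a pair with $R_B^2\leq e^{-s}$, and let $l\in B$. The numbers $|\tilde v_j-\tilde v_l|^2$ are at most $4K^2$, and their mean over $j$ is at least $1-\eps-\eps^2\geq\frac78$. So at least $N/(11K^2)$ indices $j$ have $|v_j-v_l|^2\geq\frac12$. These indices lie outside $B$ and satisfy $R_{B\cup j}\geq\frac12$. Therefore, for every pair $B$,
\[\big(\log R_B^{-2}-s\big)_+\leq22K^2\avg_{j\notin B}\log\Big(1+2e^{-s/2}\frac{R_{B\cup j}}{R_B}\Big).\]
As $1/\rho_1$ is integrable on $\mathcal S_3$, (\ref{eq:gibbs}) bounds the expectation of the last logarithm by $H_{B\cup j}+Ce^{-s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Choose $s\geq2$ with $K^2e^{-s/2}\leq\eps$. Then choose $k\geq4$ such that $sK^4/(\eps^2k)\leq\eps$ and $(\log k)/k\leq\eps$. Since $\bar H_3\leq\bar H_k$, the two lemmas give $H\leq CK^2N\bar H_k+C\eps N$ for $N\geq k$. Lemma \ref{lem:block}, applied to the blocks of size $k$, gives $\bar H_k\leq C_{\eps,K}\bar H_2+\eps/K^2$. Finally, $\bar H_2=\cE/\binom N2$.
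\end{proof}

\subsection{The proof of Theorem \ref{thm:defect}}
For part (i) plain splitting is too expensive, since it costs a constant for each of the $\binom N2$ pairs. We use a partition of unity that most collisions hardly change.

\begin{proof}[Proof of Theorem \ref{thm:defect}(i)]
It suffices to obtain the error $C\eps N$ for $\eps\leq\frac1{16}$. The function $e_K$ is nonincreasing in $K$ and takes values in $[0,1]$. So there is $K=2^mK_0$, with $1\leq m\leq\lceil\eps^{-2}\rceil$, such that
\[\E(e_{K/2}-e_K)\leq\eps^2.\]
Define
\[m_0=(\eps-e_K)_+,\qquad m_a=\frac{|v_a|^2}N\mathbf 1_{|v_a|>K}\quad(1\leq a\leq N).\]
Their sum is $Z=\max(e_K,\eps)$. Put $\chi_a=m_a/Z$ and $\chi_aF=p_aF_a$.

The density $F_0$ is supported in $\{e_K\leq\eps\}$. For $a\geq1$, the density $F_a$ is supported in $\{|v_a|>K_0\}$. Since $K$ ranges over a finite set determined by $\eps$, Theorems \ref{thm:fast} and \ref{thm:slow} provide $N_\eps$ such that, for $N\geq N_\eps$,
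\begin{equation}\label{eq:pieces}
\sum_ap_a\cE(F_a)\geq\kappa_NH(F)+4N(1-p_0)-C\eps N.
\end{equation}
Here we also used the convexity of $H$.

Fix a pair $i<j$ and put
\[s_{ij}=\frac{|v_i|^2+|v_j|^2}N\mathbf 1_{|v_i|^2+|v_j|^2>K^2},\qquad e'=e_K-m_i-m_j.\]
Let $\bar m_0=(\eps-e')_+$, $\bar m_i=\bar m_j=s_{ij}$, and $\bar m_a=m_a$ otherwise. These functions depend only on $v_{\{i,j\}^c}$, and $\bar m_a\geq m_a$. Their sum $\bar Z$ is at most $Z+2s_{ij}$. With $\pi_a=\bar m_a/\bar Z$ we have $\chi_a\leq(1+2s_{ij}/Z)\pi_a$, so Lemma \ref{lem:split} gives
\[\sum_ap_aH_{ij}(F_a)-H_{ij}(F)\leq2\,\E\frac{s_{ij}}Z.\]
Charging each pair to its faster particle shows that $\sum_{i<j}s_{ij}\leq2Ne_{K/2}$. Since $Z\geq\eps$ and $\E(e_K/Z)=1-p_0$,
\[\sum_ap_a\cE(F_a)-\cE(F)\leq4N\,\E\frac{e_{K/2}}Z\leq4N(1-p_0)+4\eps N.\]
Together with (\ref{eq:pieces}) this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}(ii)]
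Write $X\lesssim Y$ if $X\leq Y+\eps H+C_{N,\eps}$ for every $\eps>0$. We prove $\kappa_NH\lesssim\cE$ by induction on $N$. For $N=2$ we have $\cE=H$. For $N=3$ the claim follows from (\ref{eq:three3}) by splitting. Let $N\geq4$. By splitting and relabeling it suffices to treat two cases.

\emph{Case 1: $R_A\geq\frac1{10}$ on the support of $F$, for all $A$ of size $N-1$.} Up to errors $C_N$ we have $u_N=H$, $u_{N-1}=\bar H_{N-1}$ and $u_2\geq0$. The concavity in Lemma \ref{lem:han} gives $\frac{N-3}{N-2}H\lesssim\bar H_{N-1}$. The induction hypothesis, applied to the blocks of size $N-1$, gives $N\kappa_{N-1}\bar H_{N-1}\lesssim(N-2)\cE$. As $N(N-3)\geq(N-2)^2$ and $\kappa_{N-1}\geq\kappa_N$, the claim follows.

\emph{Case 2: $R_A\leq\frac1{10}$ on the support of $F$, for $A=\{2,\dots,N\}$.} Then $R_{1j}\geq1$ for all $j\in A$. Let $B=\{j,k\}\subset A$. Lemma \ref{lem:han} for the sets $A$ and $B\cup1$, together with $R_A\geq R_B$, gives
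\[H-H_A\leq H_{B\cup1}-H_B+(n-2d)\,\E\log(1/R_B)+C_N.\]
By (\ref{eq:three3}), $H_{B\cup1}-H_B\lesssim\frac{2d-1}{2d-2}(H_{1j}+H_{1k})$. By (\ref{eq:cap}) and (\ref{eq:gibbs}), $(d-1)\E\log(1/R_B)\lesssim H_{1j}$. Averaging over $j$ and $k$ we get $H-H_A\lesssim\frac{n-1}{d-1}\avg H_{1j}$, that is,
\[\kappa_N(H-H_A)\lesssim\sum_{j\in A}H_{1j}.\]
The induction hypothesis gives $\kappa_NH_A\lesssim\sum_{\{j,k\}\subset A}H_{jk}$. Adding the two bounds proves the claim.
\end{proof}

\section{The main result}\label{sec:main}
Two more theorems are needed. The first provides densities with the required ratio, and the second removes the additive error from Theorem \ref{thm:defect}(i).

\begin{theorem}\label{thm:upper}
For every $N\geq2$ there are symmetric densities $F_m$ such that $H(F_m)\to\infty$ and $\limsup\cD(F_m)/H(F_m)\leq\kappa_N$.
\end{theorem}

\begin{proof}
Fix a unit vector $e$ and $\delta\in(0,1)$. Define $v^*\in\mathcal S_N$ by $v_1^*=\sqrt{N-1}\,e$ and $v_j^*=-e/\sqrt{N-1}$ for $j\geq2$. Let $G$ be the normalized indicator of $\{|v-v^*|\leq r\}$, and let $\ell=\log(1/r)$. Below $r\to0$, and $O(1)$ may depend on $N$ and $\delta$. Clearly $H(G)=(n-1)\ell+O(1)$.

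If $i,j\geq2$, a collision of $i$ and $j$ preserves $v\cdot v^*$, so $H_{ij}(G)=0$. The map $v\mapsto v^{1j,\omega}$ is $1$-Lipschitz. Hence $P_{1j}G$ is supported within distance $r$ of the $(d-1)$-dimensional sphere $\{(v^*)^{1j,\omega}:\omega\in\mathbb S^{d-1}\}$. This neighborhood has measure $O(r^{n-d})$, so $H(P_{1j}G)\geq(n-d)\ell-O(1)$. It follows that
\[\cE(G)\leq(N-1)(d-1)\ell+O(1).\]

Let $G_s$ be the average of $G$ over all permutations of the particles, and set
\[F=(1-\delta)\sum_{k\geq0}\delta^kQ^kG_s=(1-\delta)G_s+\delta QF.\]
This is a symmetric density with $P_{ij}F\leq\binom N2\delta^{-1}F$. By (\ref{eq:DE}), $\cD(F)\leq\cE(F)+O(1)$. The functional $\cE$ is convex by Lemma \ref{lem:split}, and $\cE(QF)\leq\binom N2H(QF)\leq\binom N2H(G)$. Thus
\[\cD(F)\leq(N-1)(d-1)\ell+\delta\binom N2(n-1)\ell+O(1).\]
On the other hand, the last statement of Lemma \ref{lem:split} gives $H(F)\geq(1-\delta)(n-1)\ell-O(1)$. Let $r\to0$ and then $\delta\to0$.
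\end{proof}

For logarithmic Sobolev inequalities, an additive error is classically removed by Rothaus' lemma \cite{Rothaus}, at the price of a worse constant. Here the second term of (\ref{eq:DE}) allows us to keep the constant.

\begin{theorem}\label{thm:tight}
Let $\kappa,\beta\geq0$ satisfy $8(\kappa+\beta)\leq\lambda_N$, and suppose that $\cE\geq\kappa H-\beta$ for all densities on $\mathcal S_N$. Then $\cD(F)\geq\kappa H(F)$ for every probability density $F$ of finite entropy, bounded or not.
\end{theorem}

Let $\Psi(x,\theta)=x\log(x/\theta)-x+\theta$. We use the following elementary fact, which is proved in the Appendix.

\begin{lemma}\label{lem:floor}
For $a\geq0$ and $\theta>0$, let $x_a(\theta)\geq\theta$ be the solution of $\Psi(x,\theta)=a$. For all $a,b\geq0$, the function $(x_a-x_b)\log(x_a/x_b)$ is nondecreasing in $\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
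We use (\ref{eq:D}) to define $\cD$ for unnormalized functions as well. Truncating $F$ to the range $[1/t,t]$ does not increase $\cD$, and the mass and entropy converge as $t\to\infty$. So we may assume that $F$ is bounded and bounded away from zero.

Let $G$ be any function of this kind, let $\bar G=\int G\,d\sigma$, and let $\theta>0$. Applying the hypothesis and (\ref{eq:hell}) to $G/\bar G$ gives
\begin{equation}\label{eq:homog}
\cD(G)\geq\kappa\int\Psi(G,\theta)\,d\sigma-\kappa\Psi(\bar G,\theta)-\beta\bar G+\lambda_N\Var\sqrt G.
\end{equation}
We will also use that $\Var g\geq\frac12\|g\|_2^2$ whenever $g$ vanishes on a set of measure at least $\frac12$.

Let $m$ be a median of $F$ under $\sigma$, and put $F^+=\max(F,m)$ and $F^-=\min(F,m)$. If $m\leq\frac14$ then
\[\Var\sqrt F\geq\Var\sqrt{F^+}\geq\tfrac12\big\|\sqrt{F^+}-\sqrt m\big\|_2^2\geq\tfrac18,\]
and (\ref{eq:homog}) with $G=F$, $\theta=1$ gives the result.

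Now let $m>\frac14$. From (\ref{eq:D}) we have $\cD(F)\geq\cD(F^+)+\cD(F^-)$. Also
\[H(F)\leq\int\Psi(F,m)\,d\sigma=\int\Psi(F^+,m)\,d\sigma+\int\Psi(F^-,m)\,d\sigma.\]
So it suffices to prove that $\cD(F^\pm)\geq\kappa\int\Psi(F^\pm,m)\,d\sigma$.

For $x\leq m$, the bound $\log t\leq t-1$ with $t=\sqrt{x/m}$ gives $\Psi(x,m)\leq3(\sqrt x-\sqrt m)^2$. Hence, by (\ref{eq:hell}),
\[\cD(F^-)\geq2\lambda_N\Var\sqrt{F^-}\geq\frac{\lambda_N}3\int\Psi(F^-,m)\,d\sigma,\]
which is enough.

For $F^+$ we may assume $F^+\not\equiv m$. For $0<\theta\leq m$ define $G_\theta\geq\theta$ by
\[\Psi(G_\theta,\theta)=\Psi(F^+,m).\]
Then $G_m=F^+$, and Lemma \ref{lem:floor} shows that $\cD(G_\theta)\leq\cD(F^+)$. The ratio $\bar G_\theta/\theta$ is continuous in $\theta$. At $\theta=m$ it is at most $(1+m)/m\leq5$. It tends to infinity as $\theta\to0$, because $\Psi(G_\theta/\theta,1)=\Psi(F^+,m)/\theta$. Choose $\theta$ with $\bar G_\theta=9\theta$. Since $G_\theta=\theta$ on $\{F\leq m\}$,
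\[\Var\sqrt{G_\theta}\geq\tfrac12\big(3\sqrt\theta-\sqrt\theta\big)^2=2\theta.\]
Moreover $\Psi(9\theta,\theta)\leq12\theta$. By (\ref{eq:homog}),
\[\cD(F^+)\geq\cD(G_\theta)\geq\kappa\int\Psi(F^+,m)\,d\sigma+(2\lambda_N-12\kappa-9\beta)\theta,\]
and the last term is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in (\ref{eq:main1}) follows from Theorem \ref{thm:upper}. Let $c$ be the constant of Lemma \ref{lem:gap}, and apply Theorem \ref{thm:defect}(i) with $\eps=c/16$. For large $N$ we have $8(\kappa_N+\eps N)\leq cN\leq\lambda_N$, so Theorem \ref{thm:tight} gives $\cD\geq\kappa_NH$. This proves (\ref{eq:main2}).

For each of the finitely many remaining $N$, Lemma \ref{lem:block} gives $\cE\geq\kappa H-\kappa$ for all small $\kappa>0$. Theorem \ref{thm:tight} then shows that $\Gamma_N>0$, which completes the proof of (\ref{eq:main1}).
\end{proof}

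\begin{proof}[Proof of Theorem \ref{thm:large}]
By Theorem \ref{thm:defect}(ii) and (\ref{eq:DE}), $\cD\geq(\kappa_N-\eps)H-C_{N,\eps}$ for bounded densities. By truncation this holds whenever the entropy is finite. Together with Theorem \ref{thm:upper} this gives the limit.
\end{proof}

\section{Final Remarks}\label{sec:final}
Theorem \ref{thm:main} shows that both Villani's inequality and the order he conjectured survive the addition of momentum conservation. The constant does change: $N\Gamma_N$ tends to $2(d-1)/d$, while for Kac's original model the limit is $2$.

The upper bound passes to the velocity dependent collision rates considered in \cite[Section 5]{Einav2}. For $\gamma\geq0$, both $|v_i-v_j|^\gamma$ and $(1+|v_i|^2+|v_j|^2)^{\gamma/2}$ are at most $(2N)^{\gamma/2}$ on $\mathcal S_N$. The corresponding ratios are therefore $O(N^{\gamma/2-1})$, which is the endpoint of the bounds given there.

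Two questions remain.
\begin{itemize}
\item Does (\ref{eq:main2}) hold for every $N$? It does for $N=2$, where $\cD\geq\cE=H$. By Theorem \ref{thm:large}, a failure for some other $N$ could only come from densities of bounded entropy.
\item Can $c_d$ and $N_0(d)$ be taken independent of $d$? We have not made either of them explicit.
\end{itemize}

\appendix
\section{Additional Proofs}
We use an inequality of Barthe, Cordero-Erausquin and Maurey \cite{BCM}, which extends one of Carlen, Lieb and Loss \cite{CLL}; see also \cite[Section 3.1]{BCLM}. Let $E_i$ be subspaces of a Euclidean space whose orthogonal projections satisfy $\sum c_iP_{E_i}\leq I$, with $c_i>0$. If $f_i\geq0$ is a function on the sphere that depends only on the projection onto $E_i$, then for the uniform probability measure
\[\int\prod_if_i^{c_i/2}\leq\prod_i\Big(\int f_i\Big)^{c_i/2}.\]

In the space $\{\sum v_i=0\}$, let $E_i$ be the orthogonal complement of $\{v_i=0\}$. Then $|P_{E_i}v|^2=\frac N{N-1}|v_i|^2$, so we may take $c_i=\frac{N-1}N$. Let $\Pi_i=P_{[N]\setminus i}$ be the conditional expectation given $v_i$. Taking $f_i=\Pi_iF$ and using the Gibbs principle, we get
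\begin{equation}\label{eq:bcm}
\sum_{i=1}^NH(\Pi_iF)\leq\frac{2N}{N-1}H(F).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
We follow the induction of \cite{CCL}. Clearly $\lambda_2=1$. For $N\geq3$, let $\mu_N$ be the norm of $\sum_i\Pi_i$ on functions of mean zero. Applying the definition of $\lambda_{N-1}$ conditionally on $v_i$ and summing over $i$ gives $(N-2)\lambda_N\geq(N-\mu_N)\lambda_{N-1}$, that is,
\[\frac{\lambda_N}{N-1}\geq\frac{N-\mu_N}{N-1}\cdot\frac{\lambda_{N-1}}{N-2}.\]
It therefore suffices to show that $\mu_N<N$ for all $N\geq3$, and that $\mu_N\leq1+C/N$ for large $N$.

Let $x_i=v_i/\sqrt{N-1}$, let $\nu$ be its law under $\sigma$, and let $\cK g(x)$ be the mean of $g(x_2)$ given $x_1=x$. We regard $\cK$ as a self-adjoint operator on the mean zero functions in $L^2(\nu)$. If $S(g_1,\dots,g_N)=\sum g_i(x_i)$, then $SS^*=\sum\Pi_i$, while $S^*S$ has $I$ on the diagonal and $\cK$ off the diagonal. Hence, for $a,b\geq0$,
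\begin{equation}\label{eq:K}
-a\leq\cK\leq b\quad\Longrightarrow\quad\mu_N\leq1+\max\big(a,(N-1)b\big).
\end{equation}

\emph{The case $N\geq4$.} Expanding (\ref{eq:bcm}) to second order at $F=1$ gives $\mu_N\leq2N/(N-1)<N$.

\emph{The case $N=3$.} We couple collisions through a common $\omega$, in the spirit of Tanaka \cite{Tanaka}. Identify $x$ with the point $(x,\rho)$ of the unit hemisphere, where $\rho=\sqrt{1-|x|^2}$. Then $\cK g(x,\rho)=\int g(y,|z|)\,d\omega$, where
\[y=-\tfrac12x+\tfrac{\sqrt3}2\rho\omega,\qquad z=\tfrac{\sqrt3}2x+\tfrac12\rho\omega.\]
Let $(x,\rho)$ move at unit speed. Then $|\dot y|^2+|\dot z|^2=1$. As $|z|\leq1$, the squared speed of $(y,|z|)$ is at most $1-|z\wedge\dot z|^2$. Furthermore
\[\int|z\wedge\dot z|^2d\omega=\frac9{16}|x\wedge\dot x|^2+\frac{3(d-1)}{16d}|\dot\rho x-\rho\dot x|^2\geq\frac3{32},\]
because $|x\wedge\dot x|^2+|\dot\rho x-\rho\dot x|^2=1$. So $\cK$ multiplies geodesic Lipschitz constants by at most $\vartheta=\sqrt{29/32}$. Thus $\|\cK^mg\|_2=O(\vartheta^m)$ for a dense set of mean zero functions $g$, and the spectral theorem gives $\|\cK\|\leq\vartheta$. By (\ref{eq:K}), $\mu_3<3$.

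\emph{Large $N$.} We expand the kernel of $\cK$; see \cite{Caputo} for a similar argument. Put $\tau=1/(N-1)$, $p=\frac12(d(N-3)-2)$ and
\[\Theta=(1-|x|^2)(1-|y|^2),\qquad W=\tau^2+2\tau\,x\cdot y+|x|^2|y|^2\geq0.\]
By (\ref{eq:fubini}), the density of $(x_1,x_2)$ with respect to $\nu\otimes\nu$ is $A_N\Theta^{-d/2}(1-W/\Theta)_+^p$ for some constant $A_N$. Under $\nu$, $|x|^2$ has the Beta distribution with parameters $d/2$ and $d(N-2)/2$. So in each fixed $L^q(\nu\otimes\nu)$, $q<\infty$, we have $|x|^2=O(N^{-1})$, $W=O(N^{-2})$ and $\Theta^{-1}=O(1)$ as $N\to\infty$. Since $|(1-s)_+^p-1+ps|\leq p^2s^2$ for $s\geq0$ and $p\geq2$, the density equals
\[A_N\Big(1+\frac d2(|x|^2+|y|^2)-pW+O_{L^2}(N^{-2})\Big).\]
Integration shows that $A_N=1+O(1/N)$. Terms that depend on only one variable do not contribute on mean zero functions. So, up to an operator of norm $O(N^{-2})$, $\cK$ is given by the kernel $-A_Np\,(2\tau\,x\cdot y+|x|^2|y|^2)$. This kernel is negative semidefinite and has norm $O(1/N)$. Hence $-C/N\leq\cK\leq C/N^2$, and (\ref{eq:K}) gives $\mu_N\leq1+C/N$.
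\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
The case $k=2$ is trivial. For $k=3$, in view of (\ref{eq:three2}), it suffices to show that $\cE(F_m)\to0$ implies $H(F_m)\to0$. By (\ref{eq:hell}) and Lemma \ref{lem:gap}, $F_m\to1$ in $L^1$. Hence
\[p_m=\int_{F_m>2}F_m\,d\sigma\to0,\qquad\int_{F_m\leq2}F_m\log F_m\,d\sigma\to0.\]
If $p_m>0$, let $G_m=F_m\mathbf 1_{F_m>2}/p_m$. By (\ref{eq:three2}),
\[\int_{F_m>2}F_m\log F_m\,d\sigma\leq p_mH(G_m)\leq C\big(p_m\cE(G_m)+p_m\big).\]
By Lemma \ref{lem:split},
\[p_m\cE(G_m)\leq\cE(F_m)-3p_m\log p_m-3(1-p_m)\log(1-p_m)\to0.\]
This settles $k=3$. For $k\geq4$, (\ref{eq:bcm}) can be written as
\[\frac{k(k-3)}{k-1}H\leq\sum_{i=1}^kH_{[k]\setminus i},\]
and we conclude by induction, applying the lemma to the blocks $[k]\setminus i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Let $\varphi(t)=\int_0^1e^{-rt}dr=(1-e^{-t})/t$. Differentiating $\Psi(x_a,\theta)=a$ gives $\theta x_a'=x_a\,\varphi(\log(x_a/\theta))$. This also holds for $a=0$, where $x_0=\theta$. Let $a>b$, $s=\log(x_a/x_b)$ and $t=\log(x_b/\theta)$. Then
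\[\theta\frac d{d\theta}\Big[(x_a-x_b)\log\frac{x_a}{x_b}\Big]=x_as\Big[\varphi(s+t)\big(1+\varphi(s)\big)-\varphi(t)\big(e^{-s}+\varphi(s)\big)\Big].\]
Chebyshev's integral inequality gives $\varphi(s+t)\geq\varphi(s)\varphi(t)$. So the last bracket is at least $\varphi(t)(\varphi(s)^2-e^{-s})$. This is nonnegative, since $\varphi(s)\geq e^{-s/2}$ by Jensen's inequality.
\end{proof}

\end{document}
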